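\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}

\title{A linear proof of the Siu--Beauville theorem for pluri-K\"ahler--Weyl manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kokarev and Kotschick showed that a closed pluri-K\"ahler--Weyl manifold fibers
over a curve of genus at least two if its fundamental group maps onto a
non-abelian free group. We prove this by solving a scalar linear equation on a
finite cover, without harmonic maps, the classification of surfaces, or the
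structure theory of Vaisman manifolds. The proof works for every Hermitian metric
with $i\del\db\omega^{n-2}\leq 0$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

By a theorem of Siu~\cite{Siu} and Beauville~\cite[Appendix]{Cat}, the
fundamental group of a compact K\"ahler manifold decides whether the manifold
fibers over a hyperbolic curve. Kokarev and Kotschick carried this over to
pluri-K\"ahler--Weyl manifolds, a class which contains the K\"ahler manifolds,
the Vaisman manifolds and all complex surfaces:

\begin{thm}[{\cite[Theorem~3.1]{KK}}]\label{t:KK}
The following conditions on a closed pluri-K\"ahler--Weyl manifold $M$ are
equivalent:
\begin{itemize}
\item[I.] there is a holomorphic map with connected fibers from $M$ onto a closed
Riemann surface of genus $\geq 2$,
\item[II.] the fundamental group of some closed Riemann surface of genus $\geq 2$
is a quotient of $\pi_1(M)$,
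\item[III.] some non-abelian free group is a quotient of $\pi_1(M)$.
\end{itemize}
\end{thm}

Their proof rests on four results of Kokarev~\cite{Kok} about Weyl harmonic maps:
existence, unique continuation, pluriharmonicity, and factorization through a
curve. Other approaches split the class in two. Surfaces are handled through the
Kodaira classification~\cite[Chapter~2]{ABCKT}. In higher dimensions A.~and
S.~Moroianu~\cite{MM} proved that the non-K\"ahler members of the class are
Vaisman, and Ornea and Verbitsky~\cite{OV} derived some corollaries of
Theorem~\ref{t:KK} from the structure theory of such manifolds.

In the K\"ahler case there is a much easier argument, due to Catanese~\cite{Cat}.
Hodge theory turns an isotropic subspace of $H^1(M)$ into two independent
holomorphic one-forms with zero wedge product, and their ratio defines the
fibration. Without a K\"ahler metric this breaks down. A real class need not be
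the real part of a holomorphic form, and the Kodaira--Thurston surface has an
isotropic plane in $H^1(M;\R)$ but does not satisfy~I.

The point of this paper is that Catanese's argument does work for classes on a
finite cover which transform by \emph{distinct non-trivial characters} of the
deck group. Each time Hodge theory would be used, one solves a scalar elliptic
equation instead. The only obstruction to doing so is a single number, which
vanishes because a deck transformation changes its sign. One lemma of this kind,
Lemma~\ref{l:key}, both produces the holomorphic forms and shows that their
product is zero. The proof is the same for surfaces and in higher dimensions, and
does not presuppose the K\"ahler case.

Section~\ref{s:pre} contains this lemma, together with proofs of the standard
facts about fibrations that we use. In Section~\ref{s:fib} we prove
Theorem~\ref{t:KK}. We then apply the same computation to the companion
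result~\cite[Theorem~3.4]{KK}, on representations into fundamental groups of
hyperbolic manifolds of any dimension. There, and only there, we still need a
non-linear existence theorem, that of Jost and Yau~\cite{JY}, but the
factorization theorem is replaced by a short direct argument.

\section{Preliminaries and background}\label{s:pre}

Manifolds are connected, and $n$ denotes the complex dimension. For a Hermitian
metric $g$ we write $\nabla$ for the Levi-Civita connection,
$\omega=g(J\cdot,\cdot)$ for the fundamental form, and $\Lambda$ for the trace of
$(1,1)$-forms with respect to $\omega$.

\subsection{K\"ahler--Weyl geometry}\label{ss:KW}

A K\"ahler--Weyl structure on a complex manifold is given by the conformal class
of a Hermitian metric $g$ and a torsion-free connection $\nabla^W$ such that
$\nabla^WJ=0$ and $\nabla^Wg=\theta\otimes g$ for some one-form $\theta$. One then
has
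\begin{equation}\label{eq:weyl}
\nabla^W_XY=\nabla_XY-\tfrac12\bigl(\theta(X)Y+\theta(Y)X-g(X,Y)\theta^\sharp\bigr)
\end{equation}
and $d\omega=\theta\wedge\omega$. Thus $d\theta\wedge\omega=0$, which for
$n\geq3$ forces $d\theta=0$.

\begin{defn}[\cite{Kok,KK}]
The metric $g$ is pluricanonical if $(\nabla\theta)^{1,1}=0$. A complex manifold
is pluri-K\"ahler--Weyl if $n=2$, or if it has a K\"ahler--Weyl structure with a
pluricanonical metric.
\end{defn}

The only property of these manifolds that we need is the inequality
\begin{equation}\label{eq:sign}
i\del\db\,\omega^{n-2}\leq 0 \ ,
\end{equation}
by which we mean that $\eta\wedge i\del\db\omega^{n-2}\leq0$ for all
semi-positive $(1,1)$-forms $\eta$. For Vaisman metrics it was observed by
Angella, Guedj and Lu~\cite{AGL}.

\begin{lem}\label{l:sign}
A pluri-K\"ahler--Weyl manifold of dimension $n\geq 2$ has a Hermitian metric
satisfying~\eqref{eq:sign}.
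\end{lem}

\begin{proof}
For $n=2$ any metric will do. For $n\geq3$ take a pluricanonical metric, and
write $\theta=dv$ locally. In holomorphic coordinates the vector
$\nabla^W_{\del_j}\del_{\bar k}=\nabla^W_{\del_{\bar k}}\del_j$ has both type
$(0,1)$ and type $(1,0)$, so it is zero. Hence~\eqref{eq:weyl} gives
$$
0=(\nabla\theta)(\del_j,\del_{\bar k})
=v_{j\bar k}-v_jv_{\bar k}+\tfrac12|\theta|^2g_{j\bar k} \ .
$$
That is, $i\del\db v=\rho-\lambda\omega$, where $\rho=i\del v\wedge\db v$ and
$\lambda=\frac12|\theta|^2=\Lambda\rho$; compare~\cite{MM}. Since $e^{-v}\omega$
is closed,
$$
i\del\db\omega^{n-2}=(n-2)\bigl(i\del\db v+(n-2)\rho\bigr)\wedge\omega^{n-2}
=(n-2)\bigl((n-1)\rho-\lambda\omega\bigr)\wedge\omega^{n-2} \ .
$$
At a given point choose a $(1,0)$-coframe $\zeta_j$ such that, with
$e_j=i\zeta_j\wedge\bar\zeta_j$, we have $\omega=e_1+\dots+e_n$ and
$\rho=\lambda e_1$. The right-hand side is then
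$-(n-2)\lambda\,(e_2+\dots+e_n)^{n-1}\leq 0$.
\end{proof}

\subsection{Anti-invariant one-forms}\label{ss:forms}

Let $X$ be a closed Hermitian manifold of dimension $n\geq2$
satisfying~\eqref{eq:sign}. By Stokes's theorem,
\begin{equation}\label{eq:stokes}
\int_X i\del\db\eta\wedge\omega^{n-2}=\int_X\eta\wedge i\del\db\omega^{n-2}\leq0
\end{equation}
for every semi-positive $(1,1)$-form $\eta$. If $c$ is a $(1,0)$-form with
$\del\db c=0$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
i\del\db(ic\wedge\bar c)=\del c\wedge\overline{\del c}-\db c\wedge\overline{\db c} \ .
\end{equation}
Recall also the pointwise Hodge--Riemann relations~\cite[Section~1.2]{Huy}. For
$\psi$ of type $(2,0)$, and for $\sigma$ of type $(1,1)$ with $\Lambda\sigma=0$,
\begin{equation}\label{eq:HR}
\psi\wedge\bar\psi\wedge\omega^{n-2}\geq0 \ , \qquad
-\sigma\wedge\bar\sigma\wedge\omega^{n-2}\geq0 \ ,
\end{equation}
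with equality only where $\psi$, respectively $\sigma$, vanishes.

The integration by parts in the next proof was used by Jost and Yau~\cite{JY} to
show that holomorphic one-forms are closed when $\del\db\omega^{n-2}=0$. Under
that hypothesis Chiose and R\u{a}sdeaconu~\cite{CR} obtained the conclusion below
for all $c$ in the kernel of one linear functional; see also~\cite{ATV}. What we
add is that the inequality~\eqref{eq:sign} suffices, and that a symmetry removes
the obstruction.

\begin{lem}\label{l:key}
Let $c$ be a $(1,0)$-form on $X$ with $\del\db c=0$, and suppose that
$\tau^*c=-c$ for some holomorphic isometry $\tau$ of $X$. Then $c-\del f$ is
closed for a complex-valued function $f$, which is unique up to a constant. In
particular $\del c=0$.
\end{lem}

\begin{proof}
The operator $L=\Lambda\, i\del\db$ on functions is real and has the principal
symbol of a Laplacian, so it has index zero. By the maximum principle its kernel
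consists of the constants, and its image does not contain the constant $1$.
Therefore
$$
C^\infty(X,\C)=\operatorname{im}L\oplus\C \ .
$$
Now $\tau^*$ preserves both summands and is the identity on the second. Thus the
anti-invariant function $\Lambda\db c$ lies in $\operatorname{im}L$, and we can
choose $f$ so that $a=c-\del f$ satisfies $\Lambda\db a=0$. We still have
$\del\db a=0$, so~\eqref{eq:stokes} and~\eqref{eq:leibniz} yield
$$
\int_X\bigl(\del a\wedge\overline{\del a}-\db a\wedge\overline{\db a}\bigr)
\wedge\omega^{n-2}\leq0 \ .
$$
By~\eqref{eq:HR} this forces $\del a=0$ and $\db a=0$. Two functions $f$ for which
$c-\del f$ is closed differ by an element of $\ker L$.
\end{proof}

\subsection{Maps to curves}\label{ss:curves}

By a \emph{fibration} we mean a holomorphic map $h\colon M\to C$ with connected
fibers from a closed complex manifold onto a closed Riemann surface. By Stein
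factorization, every non-constant holomorphic map $M\to\C P^1$ is a fibration
followed by a finite map. The next two lemmas are well known,
cf.~\cite{ABCKT,Cat,Cat2}. We give the proofs to make it clear that they involve
no metric. The first is the lemma of Castelnuovo and de~Franchis.

\begin{lem}\label{l:CdF}
Let $a$ and $b$ be linearly independent closed holomorphic one-forms on a complex
manifold $X$, with $a\wedge b=0$. Then $r=a/b$ is a non-constant holomorphic map
$X\to\C P^1$, and $dr\wedge b=0$.
\end{lem}

\begin{proof}
We have $a=rb$ with $r$ meromorphic and non-constant, and differentiating gives
$dr\wedge b=0$. Suppose that $p$ is a point of indeterminacy, so that $r=P/Q$ with
coprime germs $P$, $Q$ vanishing at $p$. Write $b=dB$ near $p$, with $B(p)=0$. For
each $\lambda\in\C$ let $Z_\lambda$ be an irreducible component of the germ
$\{P=\lambda Q\}$ at $p$. By coprimality the $Z_\lambda$ are pairwise distinct,
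and none lies in $\{Q=0\}$. Near a general point of $Z_\lambda$ we have
$r-\lambda=z^m$ for a local coordinate $z$, and so $dz\wedge dB=0$. Hence $B$ is
constant on $Z_\lambda$, and the constant is $B(p)=0$. But the non-zero germ $B$
vanishes on only finitely many irreducible hypersurface germs.
\end{proof}

\begin{lem}\label{l:pi1}
Let $h\colon M\to C$ be a fibration, and $K\subset\pi_1(M)$ the image of the
fundamental group of a regular fiber. Then $h_*$ is surjective, $K$ is finitely
generated and normal, and every homomorphism $\varphi$ from $\pi_1(M)$ to a
torsion-free group with $\varphi(K)=1$ factors through $h_*$.
\end{lem}

\begin{proof}
Let $C^\circ\subset C$ be the complement of the finitely many critical values.
Then $M^\circ=h^{-1}(C^\circ)$ is a fiber bundle over $C^\circ$ with closed
connected fiber $D$, and
$$
\pi_1(D)\longrightarrow\pi_1(M^\circ)\longrightarrow\pi_1(C^\circ)\longrightarrow1
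$$
is exact. The maps $\pi_1(M^\circ)\to\pi_1(M)$ and $\pi_1(C^\circ)\to\pi_1(C)$ are
onto, since we removed proper analytic subsets. This gives the claims about $h_*$
and $K$, and shows that $\varphi$ induces a homomorphism $\bar\varphi$ on
$\pi_1(C^\circ)$. Through a point over a critical value choose a small
holomorphic disk on which $h$ is non-constant. Its boundary is null-homotopic in
$M$, and projects to a non-zero power of a loop around the critical value. As the
target is torsion-free, $\bar\varphi$ kills this loop. So $\bar\varphi$ descends
to $\pi_1(C)$.
\end{proof}

\section{Fibrations over curves}\label{s:fib}

For $n=1$ the conclusions of both theorems in this section hold with $h$ the
identity, so we assume $n\geq2$. In view of Lemma~\ref{l:sign}, the following
contains Theorem~\ref{t:KK}.

\begin{thm}\label{t:BS}
Conditions {\rm I, II} and {\rm III} are equivalent for every closed Hermitian
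manifold $M$ with $i\del\db\omega^{n-2}\leq0$. Moreover, every surjection
$\varphi\colon\pi_1(M)\to F_k$ onto a free group of rank $k\geq2$ factors through
$h_*$ for a fibration $h\colon M\to C$ over a curve of genus $\geq2$.
\end{thm}

\begin{proof}
Lemma~\ref{l:pi1} shows that I implies II, and II implies III because the surface
group of genus $g$ maps onto $F_g$. It remains to prove the last statement.

\smallskip\noindent{\it Step 1: two classes on a finite cover.}
Realize $\varphi$ by a map from $M$ to a wedge $Y$ of $k$ circles. Let $Y'\to Y$
be the covering with deck group $G=H_1(Y;\Z/2)$, and $M'\to M$ its pullback, with
the lifted metric. Then $M'$ is connected and $\pi_1(M')\to\pi_1(Y')$ is onto, so
$H^1(Y';\R)$ injects into $H^1(M';\R)$.

Choose distinct non-trivial characters $\chi,\chi'\colon G\to\{\pm1\}$. Their
product is non-trivial as well. The graph $Y'$ has one free $G$-orbit of vertices
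and $k$ free orbits of edges, so the part of its cochain complex belonging to any
character has the form $\R\to\R^k$. Since $k\geq 2$, there are non-zero classes in
$H^1(Y';\R)$ of characters $\chi$ and $\chi'$. Represent their pullbacks to $M'$
by real closed forms $\alpha$ and $\beta$, which after averaging have these same
characters.

\smallskip\noindent{\it Step 2: holomorphic representatives.}
As $\alpha$ is closed, $\del\alpha^{1,0}=0$. So Lemma~\ref{l:key} gives a closed,
hence holomorphic, form $a=\alpha^{1,0}-\del f$, which has character $\chi$ by
uniqueness. The form $\alpha-a-\bar a=\del f+\db\bar f$ is closed, which says that
$\del\db(f-\bar f)=0$. Thus $f-\bar f$ is constant, and $\alpha-a-\bar a=df$. We
may therefore assume that $\alpha=a+\bar a$, and likewise that $\beta=b+\bar b$
with $b$ closed, holomorphic and of character $\chi'$. The forms $a$ and $b$ are
non-zero and have different characters, so they are linearly independent.

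\smallskip\noindent{\it Step 3: the wedge product.}
Because $H^2(Y';\R)=0$, we have $\alpha\wedge\beta=d\gamma$. After averaging,
$\gamma$ has the non-trivial character $\chi\chi'$. Taking $(2,0)$-parts gives
$$
a\wedge b=\del\gamma^{1,0} \ .
$$
The left-hand side is holomorphic, so $\del\db\gamma^{1,0}=0$. Now
Lemma~\ref{l:key} applies to $\gamma^{1,0}$, and shows that $a\wedge b=0$.

\smallskip\noindent{\it Step 4: the fibration.}
By Lemma~\ref{l:CdF}, the ratio $r=a/b$ is a non-constant holomorphic map
$M'\to\C P^1$. Deck transformations change it at most by a sign, so $r^2$ descends
to $M$. Let $h\colon M\to C$ be the fibration in the Stein factorization of $r^2$,
let $D$ be a fiber of $h$ on which $r^2$ takes a regular value in
$\C\setminus\{0\}$, and let $K$ be the image of $\pi_1(D)$ in $\pi_1(M)$.

Along the preimage of $D$ in $M'$ we have $dr\neq0$ and $dr\wedge b=0$, so $\beta$
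restricts to zero on this preimage. Hence the non-zero homomorphism
$\pi_1(Y')\to\R$ which defines $[\beta]$ vanishes on
$\varphi(K)\cap\pi_1(Y')$. It follows that $\varphi(K)$ has infinite index in
$F_k$. By Schreier's theorem~\cite[Section~I.3]{LS}, a finitely generated normal
subgroup of infinite index in a free group is trivial. So Lemma~\ref{l:pi1} shows
that $\varphi(K)=1$, and then that $\varphi$ factors through $h_*$. In particular
$\pi_1(C)$ is not abelian, and $C$ has genus at least two.
\end{proof}

As in~\cite[Corollary~3.3]{KK}, we deduce:

\begin{cor}
The fundamental group of a closed Hermitian manifold with
$i\del\db\omega^{n-2}\leq0$ is not free of rank $\geq2$.
\end{cor}

\begin{proof}
If $\varphi$ were an isomorphism, then the surjection $h_*$ would be one too. But
$\pi_1(C)$ is not free.
\end{proof}

We turn to the second theorem of Kokarev and Kotschick,
\cite[Theorem~3.4]{KK}, which we also prove under the
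hypothesis~\eqref{eq:sign}.

\begin{thm}\label{t:hyp}
Let $M$ be a closed Hermitian manifold with $i\del\db\omega^{n-2}\leq0$, and let
$N$ be a closed manifold of constant negative curvature. Every homomorphism
$\varphi\colon\pi_1(M)\to\pi_1(N)$ with non-cyclic image factors through $h_*$ for
some fibration $h\colon M\to C$.
\end{thm}

We use the following existence theorem~\cite[Theorem~1]{JY}: {\it if $M$ is closed
Hermitian and $N$ is closed with negative sectional curvature, then a homomorphism
$\pi_1(M)\to\pi_1(N)$ with non-cyclic image is induced by a smooth map $f$ solving
the Hermitian harmonic map equation}
\begin{equation}\label{eq:JY}
g^{j\bar k}\bigl(f^\mu_{j\bar k}+\Gamma^\mu_{\nu\pi}f^\nu_jf^\pi_{\bar k}\bigr)=0 \ .
\end{equation}
Step~1 below is the Bochner argument of Siu and Sampson~\cite{Sam},
cf.~\cite{CT,JY}. In the hyperboloid model it reduces to~\eqref{eq:leibniz}.

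\begin{proof}[Proof of Theorem~\ref{t:hyp}]
Scale the curvature to $-1$, and let $f$ be a solution of~\eqref{eq:JY} inducing
$\varphi$. It lifts to a non-constant equivariant map $u$ from the universal cover
of $M$ to a sheet of the hyperboloid $\langle u,u\rangle=-1$ in Minkowski space.

\smallskip\noindent{\it Step 1: the rank is at most two.}
The derivative of $u$ takes values in the positive definite subspace $u^\perp$.
So $\eta=i\langle\del u\wedge\db u\rangle$ is a semi-positive $(1,1)$-form, and it
descends to $M$. Differentiating $\langle u,\db u\rangle=0$ shows that
$i\del\db u=\sigma+\eta\,u$, where $\sigma$ is a real $(1,1)$-form with values in
$u^\perp$. Equation~\eqref{eq:JY} says that $\Lambda\sigma=0$.
Applying~\eqref{eq:leibniz} to the components of $\del u$, we get
$$
i\del\db\eta=-\langle i\del\db u\wedge i\del\db u\rangle
=-\langle\sigma\wedge\sigma\rangle+\eta\wedge\eta \ .
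$$
After multiplication by $\omega^{n-2}$ both terms on the right are non-negative,
the first by~\eqref{eq:HR}. By~\eqref{eq:stokes} both products vanish. Thus
$\sigma=0$, that is,
\begin{equation}\label{eq:pluri}
i\del\db u=\eta\,u \ ,
\end{equation}
and $\eta$ has at most one non-zero eigenvalue. Consequently $\del u$ has complex
rank $\leq1$, and $df$ has real rank $\leq2$.

Where $\del u\neq0$, its kernel is a holomorphic subbundle. Indeed, write
$u_j=\del u/\del z_j$, and suppose that $u_1\neq0$ and $u_j=\xi_ju_1$.
By~\eqref{eq:pluri}, $(\db\xi_j)u_1$ is a multiple of $u$. It is also orthogonal
to $u$, so $\db\xi_j=0$.

\smallskip\noindent{\it Step 2: the rank is two somewhere.}
Otherwise $u=\kappa(s)$ on some open set, with $\kappa$ a regular curve and $s$ a
real submersion. Then~\eqref{eq:pluri} shows that $\kappa''$ lies in the plane $V$
spanned by $\kappa$ and $\kappa'$, so this plane is constant. If $\ell$ is a
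linear form vanishing on $V$, then $w=\ell(u)$ solves the scalar elliptic equation
$Lw=(\Lambda\eta)w$ and vanishes on an open set. By Aronszajn's unique
continuation theorem~\cite{Aro}, such a solution is identically zero. So the image
of $u$ spans $V$. The image of $\varphi$ then acts freely and properly
discontinuously on the geodesic cut out by $V$, and is cyclic, contrary to the
assumption.

\smallskip\noindent{\it Step 3: the fibration.}
Choose a smooth map $p\colon N\to\R^2$ such that $p\circ f$ has rank two
somewhere. By Sard's theorem and compactness, the image of $p\circ f$ contains a
disk of regular values. A component $U$ of its preimage is a bundle over this disk
with closed connected fibers. On $U$ the kernels of $d(p\circ f)$, $df$ and
$\del u$ coincide, by Step~1. So $f$ is constant on the fibers, and these are the
leaves of a holomorphic foliation. Shrinking the disk and projecting along the
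leaves to a holomorphic transversal, we obtain a holomorphic submersion $t$ from
$U$ onto the unit disk in $\C$ with these same fibers $D_z=t^{-1}(z)$.

In the Mayer--Vietoris sequence
$$
\OO(U)\oplus\OO(M\setminus D_0)\longrightarrow\OO(U\setminus D_0)
\longrightarrow H^1(M,\OO)
$$
the last term is finite-dimensional. Hence some non-trivial linear combination of
$t^{-1},t^{-2},\dots$ agrees, up to an element of $\OO(U)$, with a holomorphic
function $r$ on $M\setminus D_0$. As $r$ tends to infinity along $D_0$, it is a
non-constant holomorphic map $M\to\C P^1$. It is constant on each $D_z$ by the
maximum principle. Let $h$ be the fibration in its Stein factorization. Some $D_z$
lies in a regular fiber of $h$, and so equals that fiber. Since $f$ is constant on
$D_z$ and $\pi_1(N)$ is torsion-free, Lemma~\ref{l:pi1} completes the proof.
\end{proof}

\section{Postscript}

The metric entered the arguments through~\eqref{eq:sign} alone. In particular,
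Theorems~\ref{t:BS} and~\ref{t:hyp} hold for the astheno-K\"ahler manifolds
of~\cite{JY}, defined by $\del\db\omega^{n-2}=0$. Some hypothesis is needed, since
there are twistor spaces which satisfy III but not I; see~\cite[Section~4]{KK}.

Kokarev and Kotschick asked whether Theorem~\ref{t:KK} is true for all closed
K\"ahler--Weyl manifolds. Theorem~\ref{t:BS} covers those which carry a Hermitian
metric satisfying~\eqref{eq:sign}, whether or not it belongs to the given
conformal class. We do not settle the general case.

\end{document}
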